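# A short proof of the polynomial-degree theorem for stochastic matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behnezhad recently proved that the union of $O(\log(1/\varepsilon)/(p\varepsilon^4))$ sampled maximum matchings is a $(1-\varepsilon)$-approximate sparsifier for stochastic matching. We give a short, self-contained proof, which also removes the logarithm. It does not split the edges into crucial and noncrucial ones, and it needs no fractional completion, overload repair or rounding. The theorem follows from one lemma and the Cauchy–Schwarz inequality.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph, and let $G_p$ keep each edge independently with probability $p\in(0,1]$. Write $\mu$ for the size of a maximum matching, and put $Q=\mathbb E\,\mu(G_p)$. The stochastic matching problem asks for a subgraph $H$ of small maximum degree, chosen before $G_p$ is seen, such that $\mathbb E\,\mu(H\cap G_p)\ge(1-\varepsilon)Q$.

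Fix any rule $\mathsf{MM}$ that selects a maximum matching. The *sample-and-union* algorithm [4] draws independent copies $M_1,\dots,M_R$ of $\mathsf{MM}(G_p)$, independently of the true realization. It outputs $H=M_1\cup\dots\cup M_R$, which has maximum degree at most $R$.

**Theorem 1.** *Let $\varepsilon\in(0,1)$ and $R\ge 80/(p\varepsilon^4)$. For every $G$, the output $H$ of sample-and-union satisfies*
$$\mathbb E\,\mu(H\cap G_p)\ge(1-\varepsilon)\,Q .$$
*In particular, some fixed subgraph of maximum degree at most $\lceil 80/(p\varepsilon^4)\rceil$ satisfies this inequality.*

### Previous results

The problem was introduced by Blum et al. [1]. With degree independent of $|V|$, the approximation ratio rose from about $1/2$ [1, 2] to about $2/3$ [3]. Behnezhad, Derakhshan and Hajiaghayi [5] reached $1-\varepsilon$ and conjectured that degree $\mathrm{poly}(1/(\varepsilon p))$ suffices. Azarmehr, Behnezhad, Ghafari and Rubinfeld [6] obtained degree $\mathrm{poly}(1/p)$ for each fixed $\varepsilon$.

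Behnezhad [7] settled the conjecture by proving Theorem 1 for $R=O(\log(1/\varepsilon)/(p\varepsilon^4))$. He also proved a degree lower bound of $\Omega(1/(p\varepsilon))$, and sketched an upper bound of $O(1/(p\varepsilon^2)+1/\varepsilon^3)$ for a different algorithm.

His is the only proof of the conjecture that I know. The text of a very recent preprint on a related topic [9] was not available to me, so I make no comparison with it.

### What is new

The proof in [7] follows the framework of [4, 5, 6]. It has four stages:

1. Split the edges into crucial and noncrucial ones.
2. Build a weakly correlated matching on the crucial edges, by iterated weight updates and a limit of distributions.
3. Extend this matching fractionally to the noncrucial edges, estimate the variances of the vertex loads, and repair overloaded vertices.
4. Round the result using Edmonds' matching polytope theorem.

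Our proof has no counterpart to stages 1, 3 and 4. It obtains the whole matching at once, as a maximum-weight matching under random edge weights. A single minimization chooses the weights, replacing the iteration and the limit of stage 2.

The new ingredient is the sandwich lemma (Lemma 2). It says that a random matching of $G_p$ can reproduce the slightly scaled edge frequencies of the sample *exactly*, except on a small set of edges. On that set, the error is at most the sampling error.

Two ideas are taken from [7]. One is to use randomly perturbed weights whose offsets are tuned through a potential function. The other is to bound covariances by resampling and a martingale. We use both with edge weights instead of vertex weights, and we prove everything we need. Tuned edge weights also appear in [8], within the crucial/noncrucial framework, for a vertex-arrival model.

Sections 2 and 3 are the complete proof of Theorem 1. Section 4 is optional. It derives the sharper bounds announced in [7] from the same lemma.

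## 2. The sandwich lemma implies the theorem

For $x\in\mathbb R_{\ge0}^E$, write $x(v)=\sum_{e\ni v}x_e$. We call $x$ a *fractional matching* if $x(v)\le1$ for all $v$. We call $x$ *realizable* if some random matching $L\subseteq G_p$, possibly using extra randomness, has $\Pr[e\in L]=x_e$ for all $e$. Three facts are immediate.

- The vector $q_e=\Pr[e\in\mathsf{MM}(G_p)]$ is realizable, and $\|q\|_1=Q$.
- If $x$ is realizable and $0\le x'\le x$, then $x'$ is realizable: keep each edge $e\in L$ with probability $x'_e/x_e$.
- If $x$ is realizable and supported on $H$, then $\|x\|_1\le\mathbb E\,\mu(H\cap G_p)\le Q$.

**Lemma 2 (sandwich lemma).** *Let $0<\delta<1$ and $\gamma=1-\delta$. Suppose $z\le f$, where $z$ is realizable and $f$ is a fractional matching. Then there is a realizable $m$ with*
$$\gamma z\le m\le\gamma f$$
*such that the set $B=\{e: m_e<\gamma f_e\}$ satisfies*
$$\delta^2|B|\;\le\;4Q+\frac1p\sum_{e\in B}m_e\;\le\;\frac{5Q}{p}.\tag{1}$$

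**Proof of Theorem 1.** Fix the samples $M_1,\dots,M_R$, and let $f_e$ be the fraction of them that contain $e$. Then $f$ is a fractional matching with support $H$. The coordinatewise minimum $z=\min(f,q)$ is realizable.

Apply Lemma 2 with $\delta=\varepsilon/2$. The resulting $m$ is supported on $H$. The difference $\gamma f_e-m_e$ is zero outside $B$, and on $B$ it is at most $\gamma(f_e-z_e)\le|f_e-q_e|$. By Cauchy–Schwarz and (1),
$$
\mathbb E_{G_p}\,\mu(H\cap G_p)\;\ge\;\|m\|_1\;\ge\;\gamma\|f\|_1-\sum_{e\in B}|f_e-q_e|\;\ge\;\gamma\|f\|_1-\sqrt{\frac{5Q}{p\delta^2}}\;\|f-q\|_2 .
$$

Now average over the samples. Since $Rf_e\sim\mathrm{Bin}(R,q_e)$, we have $\mathbb E\|f\|_1=Q$ and
$$\big(\mathbb E\|f-q\|_2\big)^2\le\sum_e\operatorname{Var}f_e\le\frac QR .$$
Since $R\ge 80/(p\varepsilon^4)=5/(p\delta^4)$, we conclude that
$$
\mathbb E\,\mu(H\cap G_p)\;\ge\;\Big(1-\delta-\sqrt{\frac{5}{pR\delta^2}}\Big)Q\;\ge\;(1-2\delta)Q=(1-\varepsilon)Q.\qquad\blacksquare
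$$

## 3. Proof of the sandwich lemma

Let $H$ be the support of $f$, which we may assume is nonempty. Given $\theta\in\mathbb R^H$, assign to the edges of $H$ the independent weights
$$
w_e=\begin{cases}\theta_e+\xi_e&\text{if } e\in G_p,\\ -1&\text{otherwise,}\end{cases}
$$
where the $\xi_e$ are uniform on $(0,1)$, independent of each other and of $G_p$.

Let $L$ be a maximum-weight matching of $H$, possibly empty. It uses no edge of negative weight, so $L\subseteq G_p$. It is almost surely unique, because the $\xi_e$ have continuous distributions. Put
$$m_e=\Pr[e\in L],\qquad W(\theta)=\mathbb E\sum_{e\in L}w_e .$$
The vector $m$ is realizable and vanishes outside $H$. We show that it satisfies the lemma for a suitable $\theta$.

### Step 1. Choosing $\theta$

The maximum weight is $1$-Lipschitz in each $\theta_e$. Whenever $L$ is unique, it remains optimal for all nearby $\theta$, so the maximum weight has partial derivative $\mathbf 1[e\in L]$. By dominated convergence,
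$$\partial W/\partial\theta_e=m_e .$$

Write $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. Choose $\theta$ to minimize the continuous function
$$
\Psi(\theta)=W(\theta)-\gamma\sum_{e\in H} z_e\theta_e^+ +\gamma\sum_{e\in H} f_e\theta_e^- .
$$

To see that a minimizer exists, take a random matching that realizes $z$ and keep its edges with $\theta_e>0$. Comparing it with $L$ gives $W(\theta)\ge\sum_e z_e\theta_e^+$. Comparing $L$ with a single surviving edge gives $W(\theta)\ge p\max_e\theta_e^+$. Since $W=\gamma W+\delta W$,
$$\Psi(\theta)\ge\delta p\max_e\theta_e^+ +\gamma\sum_e f_e\theta_e^- .$$
The right side tends to infinity with $\|\theta\|$, because $f_e>0$ on $H$.

At the minimizer, the right partial derivatives of $\Psi$ are nonnegative and the left ones are nonpositive. This says that
$$
\begin{aligned}
\theta_e<0&\ \Longrightarrow\ m_e=\gamma f_e,\\
\theta_e=0&\ \Longrightarrow\ \gamma z_e\le m_e\le\gamma f_e,\\
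\theta_e>0&\ \Longrightarrow\ m_e=\gamma z_e .
\end{aligned}
$$
Hence $\gamma z\le m\le\gamma f$, and **every $e\in B$ has $\theta_e\ge0$**.

It remains to prove (1). Let $U\in\{0,1\}^V$ be the indicator vector of the vertices that $L$ leaves unmatched. Since $f$ is a fractional matching,
$$\mathbb E\,U_v=1-m(v)\ge1-\gamma f(v)\ge\delta.\tag{2}$$

### Step 2. Resampling one edge

Fix $e\in H$. Replace $w_e$ by an independent copy $w_e'$, and let $L^e$ and $U^e$ be the resulting versions of $L$ and $U$.

Almost surely, *$L\triangle L^e$ is empty or is a single path or cycle through $e$.* Indeed, suppose that a component $P$ of $L\triangle L^e$ avoids $e$. Switch both $L$ and $L^e$ along $P$. The old and new weights agree on $P$, so the two changes in weight sum to zero. But both changes are strictly negative, because both optima are unique. This is a contradiction.

We draw two consequences. First, $\|U-U^e\|_1\le2$, since only the ends of a path change status. Moreover, $L=L^e$ unless $e\in L\cup L^e$, which has probability at most $2m_e$. Therefore
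$$\mathbb E\,\|U-U^e\|_1^2\le 8m_e.\tag{3}$$

Second, let $e=uv\in B$. If $L$ leaves both $u$ and $v$ unmatched and $w'_e>0$, then $e\in L^e$. Otherwise we would have $L^e=L$, and adding $e$ would improve $L^e$. The event $w'_e>0$ is independent of $L$, and it has probability $p$ because $\theta_e\ge0$. Therefore
$$p\,\mathbb E[U_uU_v]\le\Pr[e\in L^e]=m_e\qquad\text{for all }e=uv\in B.\tag{4}$$

### Step 3. Counting the edges of $B$

Number the edges of $H$ as $1,2,\dots$ and reveal their weights in order. The increments of the Doob martingale of $U$ are
$$
D^e=\mathbb E[U\mid w_1,\dots,w_e]-\mathbb E[U\mid w_1,\dots,w_{e-1}]=\mathbb E[U-U^e\mid w_1,\dots,w_e].
$$
By Jensen's inequality and (3), $\mathbb E\|D^e\|_1^2\le8m_e$. Distinct martingale increments are orthogonal, so $\operatorname{Cov}(U_u,U_v)=\sum_e\mathbb E[D^e_uD^e_v]$. Each unordered pair of vertices occurs at most once in $B$, so
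$$
\sum_{uv\in B}|\operatorname{Cov}(U_u,U_v)|\;\le\;\frac12\sum_e\mathbb E\|D^e\|_1^2\;\le\;4\|m\|_1\;\le\;4Q.\tag{5}
$$

By (2) and (4), every $e=uv\in B$ satisfies
$$
\delta^2\;\le\;\mathbb E\,U_u\cdot\mathbb E\,U_v\;=\;\mathbb E[U_uU_v]-\operatorname{Cov}(U_u,U_v)\;\le\;\frac{m_e}{p}+|\operatorname{Cov}(U_u,U_v)| .
$$
Summing over $B$ and using (5) gives the first inequality of (1). The second follows from $\|m\|_1\le Q$ and $p\le1$. $\qquad\blacksquare$

This completes the proof of Theorem 1. The same proof applies when the edges survive independently with different probabilities $p_e\ge p$.

## 4. The sharper bounds

Part (i) below is sketched in [7, Appendix B], and part (ii) is stated in a remark in [7]. Both follow from the first inequality of (1). Here, unlike in Theorem 1, we use a threshold on $q_e$.

**Theorem 3.** *Let $\Delta=1/(p\varepsilon^2)+1/\varepsilon^3$. A $(1-\varepsilon)$-approximation is achieved*

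*(i) by some subgraph of maximum degree $O(\Delta)$, and*

*(ii) by sample-and-union with $R=O(\Delta\log(2/\varepsilon))$.*

**Proof.** Put $\delta=\varepsilon/9$, $\gamma=1-\delta$ and $\tau=\delta^2\min(p,\delta)/8$, so that $1/\tau=O(\Delta)$. Call an edge *heavy* if $q_e>\tau$, and *light* otherwise. For each part we will construct, independently of $G_p$, a random vector $g\ge0$ and a random edge set $K$ such that:

- **(A)** $\mathbb E g=q$, $\;g_e=q_e$ on heavy edges, and $\operatorname{Var}g(v)\le\tau q(v)$ for all $v$;
- **(B)** $g_e\le4\tau$ on the light edges of $K$, and $\mathbb E\sum_{e\in K}g_e\ge(1-2\delta)Q$.

*These properties suffice.* Obtain $K'$ from $K$ by deleting all edges at vertices with $g(v)>1+\delta$. At such a vertex,
$$g(v)\le\frac{2}{\delta^2}\,(g(v)-1)^2\le\frac{2}{\delta^2}\,(g(v)-q(v))^2 .$$
By (A), the expected deleted $g$-mass is at most $4\tau Q/\delta^2\le\delta Q$. Hence $\mathbb E\sum_{e\in K'}g_e\ge(1-3\delta)Q$.

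Fix $g$ and $K$. Let $f=\gamma g$ on $K'$ and $f=0$ elsewhere. This is a fractional matching, since $\gamma(1+\delta)\le1$. Let $z=f$ on heavy edges and $z=0$ elsewhere. Then $z\le q$, so $z$ is realizable.

Apply Lemma 2. Every $e\in B$ has $z_e<f_e$, so it is a light edge of $K'$, and $m_e\le f_e\le4\tau\le p\delta^2/2$. Now (1) gives $|B|\le8Q/\delta^2$, and therefore
$$\|m\|_1\ge\gamma\|f\|_1-4\tau|B|\ge\gamma^2\sum_{e\in K'}g_e-4\delta Q .$$
Averaging over $g$ and $K$ gives
$$\mathbb E\,\mu(K'\cap G_p)\ge(1-9\delta)Q=(1-\varepsilon)Q.\tag{6}$$

*Construction for (i).* Put $g_e=q_e$ on heavy edges. Independently for each light edge, put $g_e=\tau$ with probability $q_e/\tau$, and $g_e=0$ otherwise. Let $K$ be the support of $g$. Since $\operatorname{Var}g_e\le\tau q_e$, properties (A) and (B) hold. Every edge of $K'$ has $g_e\ge\tau$, so $K'$ has maximum degree at most $2/\tau$. Some fixed outcome of $K'$ satisfies (6).

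*Construction for (ii).* Let $R\ge\ln(1/\delta)/\tau$. Put $g_e=q_e$ on heavy edges. On light edges, let $g_e$ be the fraction of the samples that contain $e$. The number of samples that match $v$ by a light edge is binomial, so $\operatorname{Var}g(v)\le q(v)/R\le\tau q(v)$. Thus (A) holds.

Let $K$ be $H=\bigcup_iM_i$ without the light edges that have $g_e>4\tau$. A heavy edge is missing from $K$ with probability at most $\exp(-R\tau)\le\delta$. For a light edge $e$, let $X\sim\mathrm{Bin}(R-1,q_e)$. Symmetry among the samples and Markov's inequality for $2^X$ give
$$
\mathbb E\big[g_e\mathbf 1[g_e>4\tau]\big]=q_e\Pr[1+X>4R\tau]\le 2q_e\exp(R\tau)\,16^{-R\tau}\le2\delta q_e .
$$
Thus (B) holds. Since $K'\subseteq H$, inequality (6) proves (ii). $\qquad\blacksquare$
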